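\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\let\e=\varepsilon
\let\vt=\vartheta
\let\vp=\varphi
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}

\begin{document}

\begin{flushleft}
{\Large\bf Multipoint temperature correlators in the\\[6pt]
multicomponent one-dimensional gas}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
\medskip

One-dimensional Bose and Fermi gases with any number of components and infinite point-like repulsion are studied. Temperature correlators of any number of fields, at arbitrary distinct space-time points and in arbitrary order, are expressed through one Fredholm minor of an integrable operator, integrated with explicit rational weights. The thermodynamic limit is proved. As an application, the leading large time asymptotics of all multi-time correlators of spin densities is derived on the diffusive scale. It does not obey Wick's theorem.

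\section*{Introduction}

Exact results for correlators of impenetrable particles in one dimension rest on Fredholm determinants. For the one-component Bose gas these were found for equal times in \cite{Lenard} and for different times in \cite{KS}. Their kernels are integrable, which connects them with classical differential equations and Riemann--Hilbert problems \cite{JMMS,IIKS}. Slavnov \cite{Slavnov} extended the one-component theory to multipoint time-dependent correlators.

For gases with spin, the basic result is due to Izergin and Pronko \cite{IP}. They wrote the two-point time and temperature dependent correlators of the two-component gas as integrals of Fredholm determinants over one angle. This was carried over to the Hubbard model \cite{IPA}, to anyons and trapped gases \cite{Patu1,Patu2}, and to more components \cite{Patu3}. A short derivation by separation of spin and charge was given in \cite{GQBZ}, and the spin-spin correlator was treated in \cite{GHPZ}. Differential equations and asymptotics were studied in \cite{GIKP,CZ} and recently in \cite{GKM,Gamayun,LZWQ}. The statistics of the transferred spin is also known exactly \cite{FIKYS,MPZD}. These works deal with two space-time points. To our knowledge, no representation of the higher dynamical correlators has been obtained for a gas with spin.

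In this paper such a representation is derived for any number $n$ of operators, any number $\kappa$ of components and both statistics; see (\ref{main}) and (\ref{mainS}). Out-of-time-order correlators are included. The formulae of \cite{IP} are the case $n=\kappa=2$, and the setting of \cite{Slavnov} is $\kappa=1$. We start from the separation of spin and charge \cite{OS,GQBZ}. The difficulty is the trace over spins. For two fields it is a geometric progression, but for more fields the insertions and removals of particles shift the spins against each other in many ways. We evaluate it by finite transfer matrices acting in the space direction, in the spirit of \cite{Suzuki}. The passage to infinite volume, which is formal in \cite{IP}, is proved.

The representation also gives the asymptotics (\ref{asym}) of the $n$-point spin correlators. The answer is that of a frozen random spin pattern displaced by one Brownian motion. This picture is familiar from classical, semiclassical and hydrodynamic arguments \cite{Jepsen,SD,FWK,GMV}. For $n=2$ the lattice analogue was obtained in \cite{GHPZ} by a heuristic analysis of the determinant, with the amplitude fixed numerically. Here it is proved for the quantum gas for every $n$.

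The paper is arranged as follows. Section 1 defines the correlators and separates spin from charge. The spin traces are computed in Section 2, and the charge mean values in Section 3. Section 4 contains the main result. Particular cases are considered in Section 5, and the asymptotics in Section 6. The estimates needed for the limits are collected in the Appendix.

\section{The Hamiltonian and the field operators}

The gas occupies the interval $[-L,L]$ with hard walls. Its Hamiltonian is
\begin{equation}
H=\int_{-L}^{L}dx\Bigl\{\partial_x\psi^+\partial_x\psi+c:(\psi^+\psi)^2:
-\sum_{\alpha=1}^{\kappa}h_\alpha\psi^+_\alpha\psi_\alpha\Bigr\}.
\end{equation}
The fields are canonical, with $\e=+1$ for bosons and $\e=-1$ for fermions. We take $c=\infty$, which means that wave functions vanish whenever two coordinates coincide. The model of \cite{IP} has $\kappa=2$ and $h_{1,2}=h\mp B$. Put $\beta=1/T$ and
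\begin{equation}
e^{\beta\mu}=\sum_\alpha e^{\beta h_\alpha},\qquad
p_\alpha=e^{\beta(h_\alpha-\mu)},\qquad
p={\rm diag}(p_1,\dots,p_\kappa),\qquad \tr p=1 .
\end{equation}

We write $\psi^-_\alpha=\psi_\alpha$ and $O(t)=e^{itH}Oe^{-itH}$. For a $\kappa\times\kappa$ matrix $A$ commuting with $p$, let $s_A=\psi^+A\psi$ be the corresponding spin density. The objects of study are the grand canonical mean values
\begin{align}
G_{\boldsymbol\alpha}&=\bigl\langle\psi^{\sigma_1}_{\alpha_1}(x_1,t_1)\cdots\psi^{\sigma_n}_{\alpha_n}(x_n,t_n)\bigr\rangle,\qquad \sigma_j=\pm,\\
S&=\bigl\langle s_{A_1}(x_1,t_1)\cdots s_{A_n}(x_n,t_n)\bigr\rangle .
\end{align}
The first one vanishes unless $\sum\sigma_j=0$, which is assumed below. In the finite box the traces are well defined in the domain
\begin{equation}\label{tube}
-\beta/2<{\rm Im}\,t_1<\dots<{\rm Im}\,t_n<\beta/2 .
\end{equation}
The limit $L\to\infty$ is taken in this domain. Correlators at real times are then defined, as usual, by replacing $t_j$ with $t_j+ij\delta$ and letting $\delta\to+0$. No condition is imposed on the order of the real parts.

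An $N$-particle state is uniquely written as
\[
\sum_{w_1,\dots,w_N}\ \int_{y_1<\dots<y_N}d^Ny\ \chi_{w_1\dots w_N}(y)\,
\psi^+_{w_1}(y_1)\cdots\psi^+_{w_N}(y_N)|0\rangle .
\]
This identifies the $N$-particle space with the space of $N$ spinless fermions $\Psi,\Psi^+$ tensored with $(\mathbb C^\kappa)^{\otimes N}$. The basis vectors of the second factor are words $w_1\dots w_N$. The kinetic energy becomes the Dirichlet Laplacian in the region $y_1<\dots<y_N$, that is, the kinetic energy $K$ of the free fermions. Hence
\begin{equation}
e^{-\beta H}=e^{-\beta(K-\mu N)}\otimes p^{\otimes N}.
\end{equation}
Since $\tr p=1$, the partition function equals that of the spinless fermions.

Let $N(x)$ count the fermions to the left of $x$. Let $S^+_\alpha(m)$ insert the letter $\alpha$ after the $m$-th letter of a word, and let $S^-_\alpha(m)$ be its adjoint. Moving a creation operator past $m$ particles gives $\e^m$ for $\psi^+$ and $(-1)^m$ for $\Psi^+$. Therefore
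\begin{align}
\psi^+_\alpha(x)&=\sum_{m\ge0}(-\e)^m\,\Psi^+(x)\,\delta_{N(x),m}\otimes S^+_\alpha(m),\label{psi}\\
s_A(x)&=\sum_{m\ge0}\Psi^+(x)\,\delta_{N(x),m}\Psi(x)\otimes A_{(m+1)},\label{sA}
\end{align}
where $A_{(m+1)}$ acts on the letter number $m+1$. These are continuum versions of the formulae in \cite{GQBZ}.

To the operators $\psi^+$, $\psi^-$ and $s_A$ at the point $x_j$ we assign, respectively,
\[
X_j=\Psi^+(x_j)z_j^{N(x_j)},\qquad
X_j=z_j^{N(x_j)}\Psi(x_j),\qquad
X_j=\Psi^+(x_j)z_j^{N(x_j)}\Psi(x_j).
\]
Define the generating function
\begin{equation}\label{DL}
D_L(z)=\langle X_1(t_1)\cdots X_n(t_n)\rangle_0=\sum_mC_L(m)\,z_1^{m_1}\cdots z_n^{m_n}.
\end{equation}
Here the evolution is generated by $K$, and the mean value is that of free fermions with chemical potential $\mu$. The chemical potentials $h_\alpha$ contribute only phases to the evolution of the fields, and nothing to that of $s_A$. Thus, in the finite box,
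\begin{equation}\label{fact}
G_{\boldsymbol\alpha}=e^{-i\sum_j\sigma_jh_{\alpha_j}t_j}\sum_m(-\e)^{\sum_j m_j}W_{\boldsymbol\alpha}(m)\,C_L(m),
\qquad S=\sum_mW^{s}(m)\,C_L(m),
\end{equation}
with
\begin{equation}
W_{\boldsymbol\alpha}(m)=\Tr\Bigl[p^{\otimes N}\prod_{j}S^{\sigma_j}_{\alpha_j}(m_j)\Bigr],\qquad
W^s(m)=\Tr\Bigl[p^{\otimes N}\prod_j(A_j)_{(m_j+1)}\Bigr].
\end{equation}
All products of operators are ordered with the index increasing to the right.

We have used that these traces do not depend on $N$. Indeed, a sector contributes to $C_L(m)$ only if its words are long enough for all the operators to act, and a further letter at the right end is left untouched and gives $\tr p=1$. The sums over $N$ and $m$ converge absolutely. This is because the spin traces are bounded, while the fermion trace in (\ref{DL}) is an entire function of $z$ and $e^{\beta\mu}$ (see Section 3).

\section{Traces over the spin states}

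A letter added at the left end also gives $\tr p=1$. So $W$ and $W^s$ are invariant under the simultaneous shift $m_j\to m_j+1$. It is therefore enough to know $D_L$ for
\begin{equation}\label{var}
z_1z_2\cdots z_n=1 .
\end{equation}
From now on (\ref{var}) is assumed, $m$ is taken modulo such shifts, and $C_L(m)$ denotes the Laurent coefficients of $D_L$ on (\ref{var}).

We regard $W(m)$ as a vector in $(\mathbb C^\kappa)^{\otimes n}$ with components $W_{\boldsymbol\alpha}(m)$. The vector $\Omega=W(0)$ is found at once. In the product of the operators $S^\pm(0)$, use $S^-_\alpha S^+_\gamma=\delta_{\alpha\gamma}$ as long as possible. What remains is evaluated by
\begin{equation}\label{Omega}
\Tr\bigl[p^{\otimes N}S^+_{\alpha_1}\cdots S^+_{\alpha_l}S^-_{\gamma_l}\cdots S^-_{\gamma_1}\bigr]
=\prod_{i=1}^lp_{\alpha_i}\delta_{\alpha_i\gamma_i}.
\end{equation}

For general $m$ we split off the first letter of the word. For $m\ge1$ one has $S^\pm_\alpha(m)=1\otimes S^\pm_\alpha(m-1)$, whereas
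\[
S^\pm_\alpha(0)=\sum_\gamma\epsilon^\pm_{\alpha\gamma}\otimes S^\pm_\gamma(0),\qquad
\epsilon^+_{\alpha\gamma}=|\alpha\rangle\langle\gamma|,\qquad
\epsilon^-_{\alpha\gamma}=|\gamma\rangle\langle\alpha| .
\]
Let $\min m_j=0$ and $J=\{j:m_j=0\}$. Taking the trace over the first letter, we get
\begin{equation}\label{rec}
W(m)=\cT_J\,W(m'),\qquad m'_j=\max(m_j-1,0),
\end{equation}
where the transfer matrix is
\begin{equation}\label{T}
(\cT_J)_{\boldsymbol\alpha\boldsymbol\gamma}
=\tr\Bigl[p\prod_{j\in J}\epsilon^{\sigma_j}_{\alpha_j\gamma_j}\Bigr]\prod_{j\notin J}\delta_{\alpha_j\gamma_j}.
\end{equation}
Choose a permutation $\pi$ with $m_{\pi_1}\le\dots\le m_{\pi_n}$. Put $J_r=\{\pi_1,\dots,\pi_r\}$ and $d_r=m_{\pi_{r+1}}-m_{\pi_r}$. Iteration of (\ref{rec}) gives
\begin{equation}\label{W}
W(m)=\cT_{J_1}^{d_1}\cT_{J_2}^{d_2}\cdots\cT_{J_{n-1}}^{d_{n-1}}\,\Omega .
\end{equation}

The spectrum of $\cT_J$ is explicit. Let $q=|\sum_{j\in J}\sigma_j|$, and let $R$ be the cyclic shift in $(\mathbb C^\kappa)^{\otimes d}$. Restrict $\cT_J$ to the tensor factors $j\in J$. In the trace of its $d$-th power, the sum over the indices of each factor produces $R^{\sigma_j}$. So this trace equals
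\[
\Tr\bigl[p^{\otimes d}R^{\pm q}\bigr]=\bigl(\tr p^{d/l}\bigr)^{l},\qquad l=\gcd(d,q).
\]
The nonzero eigenvalues therefore depend only on $q$. For $q=0$ the only one is $1$. For $q>0$ we may take $J$ to consist of $q$ creation operators. Then $(\cT w)_{\alpha_1\dots\alpha_q}=p_{\alpha_1}w_{\alpha_2\dots\alpha_q\alpha_1}$, so that $\cT^q=p^{\otimes q}$. Hence every nonzero eigenvalue satisfies
\begin{equation}\label{spec}
\lambda^q=p_{\alpha_1}\cdots p_{\alpha_q}
\end{equation}
for some $\alpha_1,\dots,\alpha_q$. In all cases $|\lambda|\le1$.

We can now sum over $m$. The permutation $\pi$ becomes unique if equal $m_j$ are listed with increasing $j$. This amounts to $d_r\ge\iota_r$, where $\iota_r=1$ if $\pi_r>\pi_{r+1}$ and $\iota_r=0$ otherwise. For a given $\pi$, solve (\ref{var}) by
\begin{equation}\label{zu}
z_{\pi_r}=u_{r-1}/u_r,\qquad u_0=u_n=1 .
\end{equation}
Then $\prod z_j^{m_j}=\prod u_r^{d_r}$, and $C_L(m)$ is given by Cauchy's formula in the variables $u_r$. For $|u_r|>1$ the sums of (\ref{W}) against $\prod u_r^{-d_r-1}$ are convergent geometric series. Their value is the rational function
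\begin{equation}\label{Fpi}
\mathcal F^\pi(u)=\Biggl[\prod_{r=1}^{n-1}\Bigl(\frac{\cT_{J_r}}{u_r}\Bigr)^{\iota_r}\bigl(u_r-\cT_{J_r}\bigr)^{-1}\Biggr]\Omega .
\end{equation}
The statistical sign in (\ref{fact}) is produced by $z_j\to-\e z_j$, which respects (\ref{var}) because $n$ is even.

The trace $W^s(m)$ is simpler. It is a product of factors $\tr(p\prod_{j\in I}A_j)$ over the maximal sets $I$ on which $m_j$ is constant. Define cumulants $a_I$ recursively by
\[
\tr\Bigl(p\prod_{j\in I}A_j\Bigr)=\sum_{\text{partitions $\cP$ of }I}\ \prod_{I'\in\cP}a_{I'} .
\]
Then $W^s(m)$ is the sum of $\prod_{I\in\cP}a_I$ over those partitions $\cP$ of $\{1,\dots,n\}$ for which $m$ is constant on each block. This condition is imposed by averaging over the torus
\[
\mathbb T_\cP=\Bigl\{z:\ |z_j|=1,\ \ \prod_{j\in I}z_j=1\ \text{ for all }I\in\cP\Bigr\}
\]
with its normalized Haar measure $d\nu_\cP$.

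The outcome of this Section is the pair of exact finite-box formulae
\begin{align}
G_{\boldsymbol\alpha}&=e^{-i\sum_j\sigma_jh_{\alpha_j}t_j}\sum_{\pi}\ \oint_{|u_r|=2}\prod_{r=1}^{n-1}\frac{du_r}{2\pi i}\ \mathcal F^\pi_{\boldsymbol\alpha}(u)\,D_L(-\e z),\label{GL}\\
S&=\sum_\cP\ \prod_{I\in\cP}a_I\int_{\mathbb T_\cP}d\nu_\cP\,D_L(z).\label{SL}
\end{align}
Their weights do not depend on $L$, on the coordinates or on the times.

\section{Mean values of spinless fermions in the finite box}

Let $\mathcal A$ and $\mathcal B$ be the sets of $j$ for which $X_j$ contains $\Psi$ and $\Psi^+$, respectively. They have the same size. For $G$ they are complementary, and for $S$ both are equal to $\{1,\dots,n\}$.

Let $U(s)=e^{s\partial_y^2}$ with the Dirichlet conditions. Let $\gamma_j$ be the multiplication by $1+\zeta_j\theta(x_j-y)$, where $\zeta_j=z_j-1$ and $\theta$ is the step function. The numbers
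\[
s_0=\beta/2-it_1,\qquad s_j=i(t_j-t_{j+1})\quad(0<j<n),\qquad s_n=\beta/2+it_n
\]
have positive real parts in (\ref{tube}), and their sum is $\beta$. For $0\le l<j\le n+1$ put
\[
U_{lj}=U(s_l)\gamma_{l+1}U(s_{l+1})\cdots\gamma_{j-1}U(s_{j-1}).
\]
With $b=(e^{-\beta\mu}+U(\beta))^{-1/2}$, define an operator $V$, vectors $F_j$, linear forms $E_j$ and numbers $Q_{lj}$ by
\begin{equation}\label{data}
\begin{gathered}
V=b\bigl(U_{0,n+1}-U(\beta)\bigr)b,\qquad F_j=b\,U_{0j}|x_j\rangle,\qquad E_j=\langle x_j|U_{j,n+1}\,b,\\
Q_{lj}=\langle x_l|U_{lj}|x_j\rangle\quad(l<j),\qquad Q_{lj}=0\quad(l\ge j).
\end{gathered}
\end{equation}

Denote by $\Gamma(M)$ the operator that acts as $M$ on each fermion. Then $z_j^{N(x_j)}=\Gamma(\gamma_j)$ and $e^{-sK}=\Gamma(U(s))$. For a vector $f$ and a linear form $e$,
\[
\Gamma(M)\Psi^+(f)=\Psi^+(Mf)\Gamma(M),\qquad \Psi(e)\Gamma(M)=\Gamma(M)\Psi(eM).
\]
Replace $\Psi^+(x_j)$ by $\exp(\Psi^+(x_j)\xi_j)$ and $\Psi(x_l)$ by $\exp(\bar\xi_l\Psi(x_l))$, with Grassmann variables $\xi_j,\bar\xi_l$. Move all creation operators to the left end of the trace and all annihilation operators to the right end. Each exchange of two of them gives $\exp(\bar\xi_lQ_{lj}\xi_j)$. We are left with the standard Gaussian trace
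\[
\Tr\bigl[e^{\beta\mu N}e^{\Psi^+(f)}\Gamma(M)e^{\Psi(e)}\bigr]
=\det(1+e^{\beta\mu}M)\,\exp\bigl\{-e\,(e^{-\beta\mu}+M)^{-1}f\bigr\},
\]
in which $M=U_{0,n+1}$, $f=\sum_j U_{0j}|x_j\rangle\xi_j$ and $e=\sum_l\bar\xi_l\langle x_l|U_{l,n+1}$. Note that $b(e^{-\beta\mu}+M)b=1+V$. After division by the partition function $\det(1+e^{\beta\mu}U(\beta))$, the whole expression becomes
\begin{equation}\label{B}
\det(1+V)\exp\Bigl\{\sum_{l,j}\bar\xi_lB_{lj}\xi_j\Bigr\},\qquad B_{lj}=Q_{lj}-E_l(1+V)^{-1}F_j .
\end{equation}

Extracting the top coefficient, we obtain
\begin{equation}\label{minor}
D_L(z)=\varsigma\,\det(1+V)\det_{l\in\mathcal A,\,j\in\mathcal B}B_{lj}
=\varsigma\,\det\begin{pmatrix}1+V&F_j\\ E_l&Q_{lj}\end{pmatrix}_{l\in\mathcal A,\,j\in\mathcal B}.
\end{equation}
Here $\varsigma$ is the sign of the permutation that takes the fermion operators in (\ref{DL}) to the order $\Psi_{l_1}\Psi^+_{j_1}\Psi_{l_2}\Psi^+_{j_2}\cdots$, with increasing $l$'s and $j$'s. For the densities, $\varsigma=(-1)^n$. The last form of (\ref{minor}) holds by continuity also when $1+V$ is not invertible.

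\section{Multipoint correlators in the thermodynamic limit}

It is shown in the Appendix that, as $L\to\infty$, the data (\ref{data}) converge to the same expressions on the whole line. The operator $V$ converges in the trace norm, and $E_j,F_j$ converge in $L^2$, locally uniformly on (\ref{var}). It remains to make the limit explicit.

We pass to the momentum space $L^2(\mathbb R,dk/2\pi)$. There $bU(\beta/2)=\sqrt\vt$, where
\begin{equation}
\vt(k)=\frac1{1+e^{\beta(k^2-\mu)}} .
\end{equation}
Let $\cC_\pm$ be the boundary values on the real axis of the Cauchy transform
\[
(\cC f)(k)=\frac1{2\pi i}\int\frac{f(q)\,dq}{q-k}.
\]
The multiplication by $\theta(-y)$ is $\cC_+$. Put
\begin{equation}\label{g}
\vp_j(k)=t_jk^2-x_jk,\qquad P_j=e^{i\vp_j}\cC_+e^{-i\vp_j},\qquad g_j=1+\zeta_jP_j,\qquad g=g_1\cdots g_n .
\end{equation}
The transposed operators $g_j^{\sf T}$ contain $P_j^{\sf T}=-e^{-i\vp_j}\cC_-e^{i\vp_j}$. Define the iterated Fresnel integrals
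\begin{equation}\label{fe}
f_{lj}=g_{l+1}\cdots g_{j-1}e^{i\vp_j}\quad(0\le l<j),\qquad f_j=f_{0j},\qquad
e_j=g_n^{\sf T}\cdots g_{j+1}^{\sf T}e^{-i\vp_j}.
\end{equation}
In the domain (\ref{tube}) each Cauchy transform here acts on a function with Gaussian decay. The definitions (\ref{data}) turn into $V=\sqrt\vt\,(g-1)\sqrt\vt$ and
\begin{equation}\label{FEQ}
F_j=\sqrt\vt\,f_j,\qquad E_j=\sqrt\vt\,e_j,\qquad
Q_{lj}=\int\frac{dk}{2\pi}\,e^{-i\vp_l}f_{lj}\quad(l<j).
\end{equation}

The momentum operator commutes with $b$ and $U(s)$, and $[-i\partial_y,\gamma_j]=i\zeta_j|x_j\rangle\langle x_j|$. The Leibniz rule then gives $[k,V]=i\sum_j\zeta_jF_j\otimes E_j$. Since $V$ is a Hilbert--Schmidt operator, its kernel is determined by this commutator:
\begin{equation}\label{kernel}
V(k,k')=i\,\frac{\sum_{j=1}^n(z_j-1)F_j(k)E_j(k')}{k-k'} .
\end{equation}
For the same reason the smooth numerator vanishes at $k=k'$. So $V$ is an integrable operator in the sense of \cite{IIKS}.

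The second part of the Appendix shows that (\ref{FEQ}) and (\ref{kernel}) have limits at real times, in the same norms, if the points $(x_j,t_j)$ are pairwise distinct. The determinant (\ref{minor}) is continuous in these norms \cite{Simon}, and the integrals in (\ref{GL}) and (\ref{SL}) run over compact sets. We have arrived at the main result.

\medskip
\noindent{\it Let $T>0$. Let the times lie in the domain (\ref{tube}), or let them be real with the points $(x_j,t_j)$ pairwise distinct. Then for all $n$, $\kappa$, $h_\alpha$ and $\e=\pm1$ the correlators in the thermodynamic limit exist and are equal to
\begin{align}
G_{\boldsymbol\alpha}&=e^{-i\sum_j\sigma_jh_{\alpha_j}t_j}\sum_{\pi}\ \oint_{|u_r|=2}\prod_{r=1}^{n-1}\frac{du_r}{2\pi i}\ \mathcal F^\pi_{\boldsymbol\alpha}(u)\,D(-\e z),\label{main}\\
S&=\sum_\cP\ \prod_{I\in\cP}a_I\int_{\mathbb T_\cP}d\nu_\cP\,D(z).\label{mainS}
\end{align}
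Here $D$ is the Fredholm minor (\ref{minor}) built from (\ref{FEQ}) and (\ref{kernel}). In (\ref{main}) the sum runs over the permutations of $n$ elements, $z$ is given by (\ref{zu}), and the rational weight $\mathcal F^\pi$ is given by (\ref{Omega}), (\ref{T}) and (\ref{Fpi}).}
\medskip

Although the kernel contains iterated integrals, the associated Riemann--Hilbert problem has an elementary jump. Let the times lie in (\ref{tube}), and let $\det(1+V)\ne0$. The functions $w_j=\sqrt\vt\,(1+V)^{-1}F_j$ satisfy $(\vt^{-1}+g-1)w_j=f_j$. Put
\[
v_{lj}=\theta(l<j)f_{lj}-g_{l+1}\cdots g_nw_j,\qquad
Y_{lj}=\delta_{lj}+\zeta_l\,\cC\bigl[e^{-i\vp_l}v_{lj}\bigr].
\]
Then
\[
v_{l-1,j}-v_{lj}=e^{i\vp_l}Y^+_{lj},\qquad v_{nj}=-w_j,\qquad v_{0j}=(\vt^{-1}-1)w_j .
\]
Summing over $l$, we find $w_j=\vt\sum_ae^{i\vp_a}Y^+_{aj}$ and $v_{lj}=\sum_a(\theta(l<a)-\vt)e^{i\vp_a}Y^+_{aj}$. Thus the $n\times n$ matrix $Y$ is analytic off the real axis, and
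\begin{equation}
\begin{gathered}
Y^-=(1+\mathcal J)Y^+,\qquad \mathcal J_{lj}=\zeta_l\bigl(\vt-\theta(l<j)\bigr)e^{i(\vp_j-\vp_l)},\\
Y_{lj}=\delta_{lj}+i\zeta_lB_{lj}/k+O(k^{-2}),\qquad k\to\infty .
\end{gathered}
\end{equation}
Moreover, $\partial_{x_j}V=\zeta_jF_j\otimes E_j$ gives $\partial_{x_j}\ln\det(1+V)=-\zeta_jB_{jj}$. So one Riemann--Hilbert problem serves all $n$-point correlators, for every $\kappa$ and both statistics. For $n=2$ compare \cite{GIKP}.

\section{Particular cases}

We first recover the result of \cite{IP}. Let $n=2$, $(x_2,t_2)=(0,0)$, $\vp=\vp_1$ and $z_1=1/z_2=z$. Put
\[
\mathcal E(k)=\frac1\pi\,{\rm P.v.}\!\int\frac{e^{-i\vp(q)}\,dq}{q-k}.
\]
From (\ref{fe}) we have
\[
f_1=e^{i\vp},\qquad e_2=1,\qquad f_2=\frac{z+1}2+\frac{z-1}{2i}e^{i\vp}\mathcal E,\qquad e_1=\frac{e^{-i\vp}f_2}{z}.
\]
After conjugation by $e^{i\vp/2}$, the kernel of $V$ with respect to $dk'$ becomes
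\begin{equation}\label{two}
\frac{\ell_+(k)\ell_-(k')-\ell_-(k)\ell_+(k')}{\pi(k-k')},\qquad
\ell_-=\sqrt\vt\,e^{i\vp/2},\qquad
\frac{\ell_+}{\ell_-}=\frac{z-z^{-1}}{4i}e^{-i\vp}-\frac{(z-1)^2}{4z}\mathcal E .
\end{equation}
At $z=-\e e^{-i\e\eta}$ the two coefficients are $\frac12\sin\eta$ and $\frac12(1+\e\cos\eta)$. The rank one operators $F_1\otimes E_2$ and $F_2\otimes E_1$ then have the kernels
\[
\frac{\ell_-(k)\ell_-(k')}{2\pi},\qquad \frac{\ell_+(k)\ell_+(k')}{\pi(1+\e\cos\eta)} .
\]
The matrices $\cT_{\{1\}}$ and $\cT_{\{2\}}$ are diagonal with entries $p_\alpha$. So the two permutations in (\ref{main}) combine into the Poisson kernel $\sum_{d\in\mathbb Z}p_\alpha^{|d|}e^{id\eta}$. It is multiplied by $\Omega=p_\alpha$ for $\langle\psi^+_\alpha\psi_\alpha\rangle$ and by $\Omega=1$ for $\langle\psi_\alpha\psi^+_\alpha\rangle$. For $\kappa=2$ and $\alpha=1$, the parameter $\gamma$ of \cite{IP} is $1/p_1$, and the Fermi weight used there is $p_1\vt$. We thus obtain exactly both representations of \cite{IP}, which were derived there with periodic boundary conditions.

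Next, let all times be zero. Consider the $r$-body density matrix, with $n=2r$, the creation operators standing first, and $x_1<\dots<x_r$, $x_{r+1}>\dots>x_n$. Let $\pi$ be the permutation that orders all the $x_j$. Then $g$ is the multiplication by $u_l$ on the interval $(x_{\pi_l},x_{\pi_{l+1}})$ and by $1$ outside these intervals. Also $Q=0$, $F_j=\sqrt\vt e^{-ikx_j}$ for $j\le r$, and $E_j=\sqrt\vt e^{ikx_j}$ for $j>r$. So $D$ is a minor of the temperature sine kernel with piecewise constant coupling:
\[
D=D^0(u_1,\dots,u_{n-1})=\det(1+V)\det_{l,j\le r}\bigl[E_{n+1-l}(1+V)^{-1}F_j\bigr].
\]
It is an entire function of the $u_l$. Hence only $d_l\ge0$ occur for this $\pi$, and (\ref{W}) gives
\begin{equation}
G=\oint\prod_{l}\frac{du_l}{2\pi i}\ D^0(-\e u_1,u_2,-\e u_3,\dots)\,
(u_1-\cT_{J_1})^{-1}\cdots(u_{n-1}-\cT_{J_{n-1}})^{-1}\Omega .
\end{equation}
This is a finite sum of residues. For $r=1$ it equals $p_\alpha D^0(-\e p_\alpha)$, the equal-time formula of \cite{Berkovich,IP}.

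For $r=2$ and $x_1<x_2<x_4<x_3$ one has $\Omega=p_{\alpha_1}p_{\alpha_2}\delta_{\alpha_1\alpha_4}\delta_{\alpha_2\alpha_3}$, $\cT_{J_3}\Omega=p_{\alpha_3}\Omega$ and $\cT_{J_1}=p_{\alpha_1}$. The matrix $\cT_{J_2}$ exchanges $\alpha_1$ and $\alpha_2$ and multiplies by $p_{\alpha_1}$. With $\lambda=\sqrt{p_{\alpha_1}p_{\alpha_2}}$, the pair correlator is
\begin{equation}
G_{\boldsymbol\alpha}=\frac{\lambda^2}2\sum_\pm\Bigl[\delta_{\alpha_1\alpha_4}\delta_{\alpha_2\alpha_3}\pm\frac{p_{\alpha_1}}{\lambda}\delta_{\alpha_1\alpha_3}\delta_{\alpha_2\alpha_4}\Bigr]
D^0(-\e p_{\alpha_1},\pm\lambda,-\e p_{\alpha_3}).
\end{equation}
The roots (\ref{spec}) with $q>1$, which appear here, do not occur in two-point functions.

\section{Spin correlators at large times}

Let the $t_j$ be real and pairwise distinct. We study $S$ at the points $(\Lambda x_j,\Lambda^2t_j)$ as $\Lambda\to\infty$. On the tori in (\ref{mainS}) we have $z_j=e^{i\eta_j}$, and $g$ is unitary. As coordinates we use $\omega_j=\eta_1+\dots+\eta_j$, $j<n$, reduced to $[-\pi,\pi]$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The constants $c,C>0$ do not depend on $\Lambda$ and $\omega$.

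The scaling replaces $\vp_j(k)$ by $\vp_j(\Lambda k)$, and $\cC_\pm$ commute with dilations. So $f_j(k)$ and $e_j(k)$ are replaced by $f_j(\Lambda k)$ and $e_j(\Lambda k)$, and $Q$ by $Q/\Lambda$. By the Appendix, $f_j$ and $e_j$ are polynomials in $z$ whose coefficients are bounded functions. Hence $E_j$, $F_j$ and $Q$ are uniformly bounded, and
\begin{equation}\label{border}
f_j=e^{i\vp_j}+O(|\omega|),\qquad e_j=e^{-i\vp_j}+O(|\omega|)
\end{equation}
uniformly in $k$ and $\Lambda$.

To control $V$, write $g=\mathcal G_1\cdots\mathcal G_{n-1}$ with $\mathcal G_j=e^{i\omega_jP_j}e^{-i\omega_jP_{j+1}}$. With $\Delta_j=P_j-P_{j+1}$,
\begin{equation}\label{Gj}
\mathcal G_j-1=(1-e^{-i\omega_j})\,e^{i\omega_jP_j}\Delta_j=(e^{i\omega_j}-1)\,\Delta_je^{-i\omega_jP_{j+1}} .
\end{equation}
To a Hilbert--Schmidt kernel $M(k,k')$ assign the function $\widetilde M(s,k')=\Lambda^{-2}M(k'+s/\Lambda^2,k')$, so that $\|M\|_2=\Lambda\|\widetilde M\|_{L^2}$. Left multiplication of $M$ by $P_j$ becomes the operator $e^{i\phi_j}\cC_+e^{-i\phi_j}$ in the variable $s$, where
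\[
\phi_j=2t_jk's+t_js^2/\Lambda^2-x_js/\Lambda\ \longrightarrow\ 2t_jk's .
\]
These operators converge strongly. After the Fourier transform from $s$ to $y$, their limits are the multiplications by
\[
\bar P_j(y,k')=\theta(-2t_jk'-y)
\]
in $L^2(dy\,dk'/2\pi)$. In the same way, left multiplication by $\sqrt\vt$ converges strongly to the multiplication by $\sqrt{\vt(k')}$. The function assigned to $\Delta_j\sqrt\vt$ is $i(e^{i\phi_j}-e^{i\phi_{j+1}})\sqrt{\vt(k')}/s$. It is bounded by $C\sqrt{\vt(k')}(1+|k'|)/(1+|s|)$. It therefore converges in $L^2$, and its limit in the variable $y$ is $(\bar P_j-\bar P_{j+1})\sqrt\vt$.

Now use $g-1=\sum_j\mathcal G_1\cdots\mathcal G_{j-1}(\mathcal G_j-1)$ and (\ref{Gj}). Since everything is a trigonometric polynomial in $\omega$, we get, uniformly in $\omega$,
\begin{equation}\label{semi}
\bigl[(g-1)\sqrt\vt\,\bigr]^{\sim}=(\bar g-1)\sqrt\vt+o(1)\,|\omega|\quad\text{in }L^2,\qquad
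\bar g=\exp\Bigl(i\sum_j\eta_j\bar P_j\Bigr).
\end{equation}
For $k'>0$, the function $\bar g$ is constant between the distinct points $y=-2t_jk'$. Its values there are the partial products of the $z_j$ taken in the order of increasing time. At least one of them differs from $1$ by $c|\omega|$ or more. Thus $\|(g-1)\sqrt\vt\|_2\ge c\Lambda|\omega|$ for large $\Lambda$.

This yields a Gaussian bound for $D$. Apply the inequality $|\det M|^2\le\exp\Tr(M^*M-1)$ to the block operator in (\ref{minor}). The borders contribute a bounded amount. By unitarity of $g$,
\begin{equation}\label{ReTr}
2\,{\rm Re}\Tr V=-\|(g-1)\sqrt\vt\|_2^2 .
\end{equation}
As $1-\vt\ge1-\vt(0)>0$, we obtain for large $\Lambda$
\begin{equation}\label{gauss}
|D|^2\le Ce^{2{\rm Re}\Tr V+\|V\|_2^2}
=Ce^{-\|\sqrt{1-\vt}\,(g-1)\sqrt\vt\|_2^2}\le Ce^{-c\Lambda^2|\omega|^2}.
\end{equation}

It remains to find the limit of $D$ for $\eta_j=\xi_j/\Lambda$, with fixed real $\xi_j$ and $\sum\xi_j=0$. Put $\Phi=\sum_j\xi_j\bar P_j$, and let
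\[
\rho=\int\frac{dk}{2\pi}\,\vt(k)
\]
be the density of the gas. Now $\|g-1\|=O(1/\Lambda)$, and $\|(g-1)\sqrt\vt\|_2$ is bounded. Hence
\[
\ln\det(1+V)=\Tr V-\tfrac12\Tr V^2+O(1/\Lambda).
\]
The operator $V+V^*=-\sqrt\vt(g-1)^*(g-1)\sqrt\vt$ has Hilbert--Schmidt norm $O(1/\Lambda)$, so $\Tr V^2=-\|V\|_2^2+O(1/\Lambda)$. By (\ref{semi}) and (\ref{ReTr}),
\begin{equation}\label{second}
{\rm Re}\Tr V-\tfrac12\Tr V^2\ \longrightarrow\ -\frac12\int\frac{dy\,dk}{2\pi}\,\vt(1-\vt)\,\Phi^2 .
\end{equation}

For the imaginary part of $\Tr V$ we use
\[
g-1=\sum_j(\mathcal G_j-1)+\sum_{j<l}(\mathcal G_j-1)\mathcal G_{j+1}\cdots\mathcal G_{l-1}(\mathcal G_l-1).
\]
By (\ref{Gj}), a term of the double sum contributes $-\omega_j\omega_l\Tr(\sqrt\vt\Delta_j\Delta_l\sqrt\vt)+O(1/\Lambda)$. This has a real limit, since the functions $\bar P_j$ are real. The operator $\sqrt\vt(\mathcal G_j-1)\sqrt\vt$ is, up to conjugation, the two-point operator (\ref{two}) with $z=e^{i\omega_j}$ and $\vp=\vp_j-\vp_{j+1}$. Its trace is therefore
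\[
\Lambda\int\frac{dk}{2\pi}\,\vt(k)\Bigl[-i\vp'\sin\omega_j+(1-\cos\omega_j)\,e^{i\vp}\mathcal E'\Bigr](\Lambda k).
\]
Formula (\ref{lemma}) of the Appendix gives $\mathcal E=i(2\chi-1)e^{-i\vp}+2i\tilde a$, where $\chi$ is real and $\chi'$, $\tilde a'$ are bounded. So ${\rm Im}(e^{i\vp}\mathcal E')$ is bounded. Since $\vt$ is even, the imaginary part of the trace is $\Lambda\omega_j\rho\,(x_j-x_{j+1})+O(1/\Lambda)$. Summing over $j$,
\begin{equation}\label{first}
{\rm Im}\Tr V\ \longrightarrow\ \rho\sum_j\xi_jx_j .
\end{equation}

Finally, (\ref{border}) and $\|V\|\to0$ give $B_{lj}\to-\rho\,\delta_{lj}$. Indeed, $Q/\Lambda\to0$, and the integral of $\vt(k)e^{i(\vp_j-\vp_l)(\Lambda k)}$ tends to zero for $l\ne j$.

Let $X(t)$ be the Brownian motion whose increments have variance $2\cD|t-t'|$, where
\begin{equation}\label{diff}
\cD=\frac1{\rho^2}\int\frac{dk}{2\pi}\,|k|\,\vt(1-\vt)=\frac{T\,\vt(0)}{2\pi\rho^2}.
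\end{equation}
Since $\int\Phi^2dy=-2|k|\sum_{j<l}\xi_j\xi_l|t_j-t_l|$, the right side of (\ref{second}) is $-\frac12\rho^2\,{\rm Var}\sum_j\xi_jX(t_j)$. Together with (\ref{first}) this proves
\begin{equation}\label{clt}
D(e^{i\xi/\Lambda})\ \longrightarrow\ \rho^n\,\mathbb E\exp\Bigl\{i\rho\sum_j\xi_j\bigl(x_j-X(t_j)\bigr)\Bigr\}.
\end{equation}

The torus $\mathbb T_\cP$ has dimension $n-|\cP|$. Substitute $\eta=\xi/\Lambda$ in the integral over it. By (\ref{gauss}), (\ref{clt}) and dominated convergence,
\begin{equation}\label{local}
\Lambda^{n-|\cP|}\int_{\mathbb T_\cP}d\nu_\cP\,D\ \longrightarrow\ \rho^{|\cP|}q_\cP,\qquad
q_\cP=\mathbb E\prod_{I\in\cP}\ \prod_{j\in I,\ j\ne j_I}\delta\bigl(x_j-x_{j_I}-X(t_j)+X(t_{j_I})\bigr).
\end{equation}
Here $j_I=\min I$. The quantity $q_\cP$ is the value of a Gaussian density, which is nondegenerate because the times are distinct.

If $\tr(pA_j)=0$ for all $j$, partitions with a one-element block drop out of (\ref{mainS}). The leading remaining ones have $\lfloor n/2\rfloor$ blocks. These blocks are pairs, together with one triple if $n$ is odd, and for them $a_I=\tr(p\prod_{j\in I}A_j)$. This gives the second result of the paper.

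\medskip
\noindent{\it Let $T>0$ and $n\ge2$. Let the $t_j$ be real and pairwise distinct, and let $\tr(pA_j)=0$ for all $j$. Then
\begin{equation}\label{asym}
\lim_{\Lambda\to\infty}\Lambda^{\lceil n/2\rceil}\Bigl\langle\prod_{j=1}^ns_{A_j}(\Lambda x_j,\Lambda^2t_j)\Bigr\rangle
=\rho^{\lfloor n/2\rfloor}\sum_\cP q_\cP\prod_{I\in\cP}\tr\Bigl(p\prod_{j\in I}A_j\Bigr),
\end{equation}
where the sum runs over the partitions into $\lfloor n/2\rfloor$ blocks, none of which has one element.}
\medskip

For example, take $\kappa=2$, $B=0$, $A_j=\sigma^z$ and $x_j=0$. The two-point function behaves as $\rho/\sqrt{4\pi\cD|t|}$. For four times with successive gaps $\tau_1,\tau_2,\tau_3$, which grow in fixed proportion, and for any order of the operators,
\begin{equation}
S\sim\frac{\rho^2}{4\pi\cD}\Bigl[\frac1{\sqrt{\tau_1\tau_3}}+\frac1{\sqrt{\tau_1\tau_2+\tau_2\tau_3+\tau_1\tau_3}}+\frac1{\sqrt{\tau_2(\tau_1+\tau_3)}}\Bigr].
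\end{equation}
Wick's theorem would put the larger quantities $(\tau_1+\tau_2)(\tau_2+\tau_3)$ and $\tau_2(\tau_1+\tau_2+\tau_3)$ under the last two roots. So the connected four-point function is asymptotically positive and decays as $1/t$, no faster than the disconnected part.

\section*{Conclusion}

The determinant representation of \cite{IP} has been extended from two fields to any number of fields or spin densities, for an arbitrary number of components. The spin enters only through finite transfer matrices, and the space-time dependence only through one integrable operator. The formulae are explicit enough to give the leading large time behaviour of all spin correlators on the diffusive scale.

Several questions are left open. We have used hard walls, and independence of the boundary conditions has been checked only for $n=2$, by comparison with \cite{IP}. The asymptotics (\ref{asym}) requires distinct times and comes without an error estimate. The asymptotics of the field correlators (\ref{main}) for $n\ge4$, including the out-of-time-order ones, calls for an analysis of the Riemann--Hilbert problem of Section 4. Finite coupling is not treated.

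\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove here the two convergence statements used in Section 4. All the data (\ref{data}) are polynomials in $z$ of fixed degree. So convergence at each point of (\ref{var}) implies locally uniform convergence there.

\medskip
\noindent{\it The limit $L\to\infty$.}
Extend the operators $U(s)$ by zero outside the box. By the method of images, the kernel of $U(s)$ is an alternating sum of free heat kernels. Each image of $y'$ lies at a distance at least $|y-y'|$ from $y$, and there are two images in each period $4L$. Hence, for ${\rm Re}\,s>0$ and $L\ge1$,
\begin{equation}\label{heat}
|U(s)(y,y')|\le Ce^{-c(y-y')^2},
\end{equation}
with constants independent of $L$. The kernel also converges pointwise to the free one. It follows that $U(s)$ and its adjoint converge strongly, and that $U(s)|x\rangle$ converges in $L^2$. The operator $b$ is a continuous function of the self-adjoint contraction $U(\beta)$, so it converges strongly too. This proves the convergence of $E_j$, $F_j$ and $Q_{lj}$.

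Let $\theta_x$ be the multiplication by $\theta(x-y)$. On the level of kernels,
\[
\theta_xU(s)(1-\theta_x)=\bigl[\theta_xU(s/2)e^{y}\bigr]\,\bigl[e^{-y}U(s/2)(1-\theta_x)\bigr].
\]
By (\ref{heat}) and dominated convergence, both brackets converge in the Hilbert--Schmidt norm. So this operator and its transpose converge in the trace norm. Then so does their difference, the commutator $[U(s),\theta_x]$.

In $U_{0,n+1}$, move all the $\gamma_j$ to the left until they stand next to $\gamma_1$. This writes $U_{0,n+1}-U(\beta)$ as a finite sum of products, each containing one such commutator, plus the term
\[
U(s_0)\,(\gamma_1\cdots\gamma_n-1)\,U(\beta-s_0).
\]
Because of (\ref{var}), the middle factor is supported in $[\min x_j,\max x_j]$. So this term is also a product of two operators that converge in the Hilbert--Schmidt norm. Trace norm convergence is preserved under multiplication by uniformly bounded operators that converge strongly together with their adjoints \cite{Simon}. Therefore $V$ converges in the trace norm.

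\medskip
\noindent{\it Real times.}
Let $\mathcal S^\nu$ be the space of smooth functions with $|a^{(l)}(k)|\le C_l(1+|k|)^{\nu-l}$ for all $l$. Let $\vp=\tau k^2-xk$ be real and not identically zero. Choose a smooth real partition of unity $\chi+\chi_-+\chi_0=1$ with the following properties. The function $\chi_0$ has compact support, $\vp'\ge c>0$ on the support of $\chi$, and $\vp'\le-c$ on the support of $\chi_-$.

For $a\in\mathcal S^\nu$ consider the distribution
\[
\check a(y)=\int\frac{dk}{2\pi}\,e^{iky+i\vp(k)}a(k)=\check a_++\check a_-+\check a_0,
\]
split according to $\chi,\chi_-,\chi_0$. In $\check a_+$, for $y\ge0$, integrate by parts with the operator $(i(y+\vp'))^{-1}\partial_k$. Each step lowers the order of the amplitude by one and gains a factor $O((1+y)^{-1})$. So $\check a_+$ is smooth near the half-line $y\ge0$, and decays on it rapidly with all derivatives. The same holds for $\check a_-$ on $y\le0$, while $\check a_0$ is a Schwartz function. Now
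\[
\theta(-y)\check a=\check a_+-\theta(y)\check a_++\theta(-y)(\check a_-+\check a_0).
\]
The Fourier transform of a function that is smooth and rapidly decaying on a closed half-line belongs to $\mathcal S^{-1}$. Thus
\begin{equation}\label{lemma}
\cC_+\bigl[e^{i\vp}a\bigr]=\chi\,e^{i\vp}a+\tilde a,\qquad\tilde a\in\mathcal S^{-1}.
\end{equation}
All the bounds involve finitely many seminorms of $a$. So $\tilde a$ and $\check a(0)=\int e^{i\vp}a\,dk/2\pi$ depend continuously on $a\in\mathcal S^\nu$. The same conclusions apply to $\cC_-=\cC_+-1$.

Let the $t_j$ be real and the points $(x_j,t_j)$ distinct, so that $\vp_j-\vp_l\not\equiv0$ for $j\ne l$. The replacement $t_j\to t_j+ij\delta$ inserts factors $e^{-\delta k^2}$ between the consecutive factors in (\ref{fe}) and in the integral for $Q_{lj}$. Apart from that, it multiplies $f_j$ by $e^{-\delta k^2}$ and $e_j$ by $e^{n\delta k^2}$. The multiplications by $e^{-\delta k^2}$ are uniformly bounded on $\mathcal S^\nu$. They tend to the identity as maps from $\mathcal S^\nu$ to $\mathcal S^{\nu'}$ for $\nu'>\nu$.

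By induction, (\ref{lemma}) now shows that $f_j$ and $e_j$, without the outer factors, are finite sums of terms $e^{\pm i\vp_l}a_l$. The amplitudes $a_l$ are bounded in $\mathcal S^0$ and converge in $\mathcal S^\nu$ for every $\nu>0$. In particular, the limiting functions $f_j$ and $e_j$ are bounded. The numbers $Q_{lj}$ converge by the continuity of $\check a(0)$.

The factor $\sqrt\vt$ and its derivatives have Gaussian decay, so $F_j$ and $E_j$ converge in the Schwartz space. The numerator of (\ref{kernel}) vanishes on the diagonal, so $V(k,k')$ converges in the Schwartz space of $\mathbb R^2$. This implies convergence in the trace norm. Finally, $e^{-\delta k^2}\to1$ strongly and $e^{n\delta k^2}\sqrt\vt\to\sqrt\vt$ in the operator norm. The limiting operator is therefore $\sqrt\vt(g-1)\sqrt\vt$, with the bounded operator $g$ of (\ref{g}), as used in Section 6.

\end{document}
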